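# Universal decay and scattering of localized waves in the KdV-Calogero-Bogoyavlenskii-Schiff equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behavior of all global Schwartz solutions of the (3+1)-dimensional KdV-Calogero-Bogoyavlenskii-Schiff (KdV-CBS) equation, with no smallness assumption. Every such solution satisfies $|u|\le W/|t|$, where $W$ is the transverse width of the initial support. This bound does not involve the initial amplitude, and its constant is sharp. For the skew-symmetric antiderivative and nonresonant data, $|t|\,\|u(t)\|_\infty$ converges to exactly $W$, whereas the linearized equation decays only like $|t|^{-1/2}$. Every global solution also scatters in $L^2$. The scattering states are given by a Schrödinger scattering transform followed by an inverse Zakharov-Shabat transform.

**Keywords:** KdV-Calogero-Bogoyavlenskii-Schiff equation; Lax pair; Trace formula; Universal decay; Scattering

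## 1. Introduction

A Lax pair and a sequence of conservation laws are the usual signs that a nonlinear wave equation is integrable. They do not by themselves describe the fate of a general localized disturbance. We study that question for the KdV-CBS equation, introduced by Wazwaz (see [1]):

$$
\begin{aligned}
4u_t&+\lambda_1(u_{xxy}+4uu_y+2u_x\partial_x^{-1}u_y)+\lambda_2(u_{xxz}+4uu_z+2u_x\partial_x^{-1}u_z)\\
&+\lambda_3(u_{xxx}+6uu_x)+\lambda_4u_x+\lambda_5u_y+\lambda_6u_z=0 .
\end{aligned}\tag{1.1}
$$

The $\lambda_j$ are real constants. Two familiar equations are special cases.

- If $\lambda_1=\lambda_2=0$, it is the Korteweg-de Vries equation with a drift. We exclude this case.
- If $\lambda_1=4$ and the other coefficients vanish, it is the CBS, or breaking soliton, equation.

The antiderivative has to be specified. We fix $\gamma\in\mathbb R$ and put

$$
\partial_x^{-1}f(x)=\frac12\int_{\mathbb R}\big(\operatorname{sgn}(x-x')+\gamma\big)f(x')\,dx'.
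$$

The values $\gamma=\pm1$ give the one-sided integrals, and $\gamma=0$ gives the skew-symmetric one.

Calogero [2] introduced equations of this type through the evolution of their spectral data. Bogoyavlenskii [3] showed that the eigenvalues move as Riemann waves and can overturn. Han and Zhang [1] derived a Bäcklund transformation, a Lax pair and infinitely many conservation laws for (1.1), and constructed families of mixed solutions. Those solutions are constant along the direction $(\lambda_3,\lambda_1,\lambda_2)$, so they are not localized. Singh [4] showed that related extended models are the CBS equation with a passive coordinate, and the same reduction applies here. Scattering is known for other integrable equations in two space dimensions, including Davey-Stewartson II [5] and KP-II [6]. We know of no corresponding published result for (1.1) or the CBS equation.

For a real Schwartz datum $u_0$, define its transverse width by

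$$
W=\sup_{y,z}\big|\{s\in\mathbb R:\ u_0(\cdot,y+\lambda_1s,z+\lambda_2s)\not\equiv0\}\big|\in[0,\infty],\tag{1.2}
$$

where $|\cdot|$ is Lebesgue measure. We prove the following for every global Schwartz solution.

1. One has $\|u(t)\|_\infty\le W/|t|$. Even when $W=\infty$, one has $\|u(t)\|_\infty=O(|t|^{-1+\epsilon})$ for every $\epsilon>0$.
2. If $\gamma=0$ and the datum is nonresonant, for example if $u_0\le0$, then $|t|\,\|u(t)\|_\infty\to W$.
3. The solution approaches explicit free waves in $L^2$ as $t\to\pm\infty$. For a nonzero solution, the two free waves coincide exactly when $\gamma=0$.

Several ingredients are borrowed. The transport of spectral data and the obstruction caused by eigenvalues come from [2, 3]. The trace formula (3.2) and its estimate by the reflection coefficient come from [7, 8]. The appearance of the Zakharov-Shabat system as an envelope limit of the Schrödinger equation was found formally in [9].

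Section 2 develops the Lax pair and constructs the global solutions. Section 3 proves the decay bound and the exact limit. Section 4 proves scattering and returns to three space dimensions. Section 5 contains concluding remarks.

## 2. Integrability and global solutions

### 2.1. Lax pair

Set

$$
x=x'+\lambda_3y'+\lambda_4t',\quad y=\lambda_1y'-\lambda_2z'+\lambda_5t',\quad z=\lambda_2y'+\lambda_1z'+\lambda_6t',\quad t=4t'.\tag{2.1}
$$

Since $\partial_x^{-1}u_x=u$, Eq. (1.1) becomes, after dropping primes,

$$
\mathcal E[u]:=u_t+u_{xxy}+4uu_y+2wu_x=0,\qquad w=\partial_x^{-1}u_y.\tag{2.2}
$$

The variable $z$ is now a parameter, and we suppress it until Section 4.4. A *solution* is a real function that is smooth in $t$ with values in the Schwartz space $\mathcal S(\mathbb R^2)$. Note that $u(x,-y,-t)$ is a solution whenever $u$ is.

The Lax pair of [1] takes the form

$$
L=\partial_x^2+u+k^2,\qquad P=D+2w\partial_x-u_y,\qquad D=\partial_t-4k^2\partial_y,
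$$

and a direct calculation gives $[L,P]=4u_yL-\mathcal E[u]$. With $M=\int u\,dx$, the limits of $w$ as $x\to\pm\infty$ are $w_\pm=\frac12(\gamma\pm1)M_y$.

### 2.2. Scattering data and conservation laws

We recall the facts we need about $H=-\partial_x^2-u$ for real $u\in\mathcal S(\mathbb R)$; see [10, 11, 12]. We write $H^2$ for the Hardy space of the upper half-plane $\mathbb C_+$.

**(S1)** The Jost solutions are $f_\pm=e^{\pm ikx}m_\pm$, with $m_\pm\to1$ as $x\to\pm\infty$. For fixed $x$, the functions $m_\pm$ are bounded and analytic in $\mathbb C_+$ and continuous up to the real axis. For real $k\neq0$,

$$
f_-=a\bar f_++bf_+,\qquad f_+=a\bar f_--\bar bf_-,\qquad |a|^2=1+|b|^2.\tag{2.3}
$$

Replacing $k$ by $-k$ conjugates $m_\pm$, $a$ and $b$. The function $a$ is analytic in $\mathbb C_+$, and its zeros $i\kappa$ correspond to the eigenvalues $-\kappa^2$ of $H$. As $k\to\infty$,

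$$
m_\pm=1-\frac i{2k}\int_{\pm(x'-x)>0}u\,dx'+O(k^{-2}),\qquad a=1-\frac{iM}{2k}+O(k^{-2}),
$$

$$
G:=\frac{m_+m_-}{a}=1-\frac{u}{2k^2}+O(k^{-3}).
$$

**(S2)** Put

$$
A=2ika=2ik+\int um_-\,dx,\qquad B=2ikb=-\int ue^{-2ikx}m_-\,dx .
$$

Then $B$ is Schwartz, $A-2ik$ is bounded with all its derivatives, and $A(0)=-B(0)$. Both $B$ and $A-2ik$ inherit smoothness and rapid decay in any parameters of $u$.

**(S3)** Suppose $H\ge0$. Then $m_\pm$ have no zeros in $\overline{\mathbb C_+}$. Also $B(0)\ge0$, with equality exactly when $H$ is *resonant*, meaning that $H\psi=0$ has a nonzero bounded solution. With $\ell=\log|a|\ge0$,

$$
\log a(k)=\frac1{\pi i}\int\frac{\ell(k')}{k'-k}\,dk',\qquad M=-\frac2\pi\int\ell\,dk,\qquad \int u^2dx=\frac8\pi\int k^2\ell\,dk.\tag{2.4}
$$

In particular $|a|\ge1$ in $\mathbb C_+$. Every moment $\int k^{2j}\ell\,dk$ is the integral of a differential polynomial in $u$. The branch of $\arg a$ is always the one given by (2.4).

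**(S4)** Put $R_+=b/a$, $R_-=-\bar b/a$ and $F_\pm(x)=\frac1\pi\int R_\pm e^{\pm2ikx}dk$. We use the following case of Marchenko's characterization [11, Theorem 3.5.1]. Suppose that:

- $a,b$ have the conjugation symmetry in (S1), $|a|^2=1+|b|^2$, and $a$ satisfies the first formula of (2.4);
- $A$ is continuous in $\overline{\mathbb C_+}$, $B$ is continuous and rapidly decreasing, and $A(0)=-B(0)$;
- $F_\pm$ are smooth, with derivatives decreasing rapidly as $x\to\pm\infty$.

Then $a,b$ belong to a unique real potential with finite first moment and $H\ge0$. It is given by $u=\partial_xK(x,0)$, where

$$
K(x,\xi)+F_+(x+\xi)+\int_0^\infty F_+(x+\xi+\xi')K(x,\xi')\,d\xi'=0,\qquad \xi\ge0,\tag{2.5}
$$

and also by the mirror equation with $F_-$.

Let $\mathcal S_\pm$ be the class of smooth functions of $(x,y,t)$ whose derivatives decrease rapidly in $(x,y)$ on each half-plane $\pm x\ge -C$, locally uniformly in $t$. For a family of potentials with $H\ge0$,

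$$
u\in\mathcal S_\pm\iff F_\pm\in\mathcal S_\pm.\tag{2.6}
$$

Indeed, given $u$, the kernel $K$ is the Fourier transform of $m_+-1$, and (2.5) at $\xi=0$ is a Volterra equation for $F_+$. Conversely, the Hankel operator in (2.5) is compact on $L^2$ and has norm less than one, because $|R_+|<1$ almost everywhere. It depends smoothly on the parameters and tends to zero as $x+|y|\to\infty$ in the half-plane. Its resolvent at $-1$ is therefore uniformly bounded, and differentiating (2.5) gives the converse.

We also use the standard vanishing lemma.

**Lemma 1.** *If $h_\pm\in H^2$, $|R|<1$ almost everywhere, and $h_-=\bar h_++Rh_+$ on $\mathbb R$, then $h_\pm=0$.*

*Proof.* We have $0=\operatorname{Re}\int h_+h_-\ge\int(1-|R|)|h_+|^2$. ∎

Now let $u$ be any real function, smooth in $t$ with values in $\mathcal S(\mathbb R^2)$, and set $g_\pm=(P\mp2ikw_\pm)f_\pm$. Then $Lg_\pm=-\mathcal E[u]f_\pm$, and $e^{\mp ikx}g_\pm$ vanishes at $\pm\infty$ together with its $x$-derivative. Applying $P$ to (2.3) gives

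$$
g_--a\bar g_+-bg_+=(Da-2ikM_ya)\bar f_++(Db+2i\gamma kM_yb)f_+.\tag{2.7}
$$

If $u$ is a solution, then $g_\pm=0$, so

$$
Da=2ikM_ya,\qquad Db=-2i\gamma kM_yb.\tag{2.8}
$$

Let the subscript $0$ denote initial values. Integrating (2.8) gives

$$
a=a_0(k,y+4k^2t)e^{2ik\Phi},\qquad b=b_0(k,y+4k^2t)e^{-2i\gamma k\Phi},\tag{2.9}
$$

where $\Phi=\int_0^tM_y(y+4k^2(t-t'),t')\,dt'$. The first equation of (2.8) extends analytically to $\mathbb C_+$, so the formula for $a$ also holds for $k\in i\mathbb R_+$.

When there are no eigenvalues, the quantity $c=be^{i\gamma\arg a}$ is simply transported:

$$
c(k,y,t)=c_0(k,y+4k^2t).\tag{2.10}
$$

### 2.3. Global solutions

Call a real $u_0\in\mathcal S(\mathbb R^2)$ *admissible* if $-\partial_x^2-u_0(\cdot,y)\ge0$ for every $y$. Every $u_0\le0$ is admissible. The next proposition is preparatory and follows the method of [2, 3].

**Proposition 1.** *(a) A solution with datum $u_0$ exists for all $t\ge0$ if and only if $u_0$ is admissible. In that case it is unique, exists for all $t\in\mathbb R$, and remains admissible.*

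*(b) Every Schwartz function of $(k,y)$ that vanishes near $k=0$ and is conjugated by $k\mapsto-k$ is the coefficient $b_0$ of an admissible datum. The same holds with $c_0$ in place of $b_0$.*

*Proof. Necessity.* By (2.9), an eigenvalue $-\kappa^2$ at $y_1$ persists along the line $y=y_1+4\kappa^2t$. Eigenvalues are simple and continuous, so a lowest eigenvalue stays lowest. The bottom of the spectrum at $t=0$ tends to zero as $y\to+\infty$. Hence, if $u_0$ is not admissible, there are $y_1<y_2$ with lowest eigenvalues $-\kappa_1^2<-\kappa_2^2<0$. The two lines meet at a positive time, which is a contradiction.

*Uniqueness.* For admissible data, (2.9) excludes zeros of $a$ on $i\mathbb R_+$ at all times. Then (2.4) gives

$$
M(y,t)=-\frac2\pi\int\ell_0(k,y+4k^2t)\,dk.\tag{2.11}
$$

This determines $\Phi$, then $a$ and $b$, and hence $u$.

*Existence, Step 1: $M$ is smooth.* Define $M$ by (2.11). By (S2) and $|A_0|\ge2|k|$, for all $m,n$,

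$$
|\partial_{k,y}^mR_{\pm,0}|+|\partial_y^m\ell_0|\le C_{m,n}|k|^{-m-1}\langle k,y\rangle^{-n},\tag{2.12}
$$

where $\langle k,y\rangle=(1+k^2+y^2)^{1/2}$. For $g=\ell_0$ or $g=R_{\pm,0}$, write

$$
g(k,y+4k^2t)=\sum_{j<N}\frac{(4k^2t)^j}{j!}\partial_y^jg(k,y)+\rho_N.\tag{2.13}
$$

For bounded $t$ we have $\langle k,y\rangle\le C\langle k,y+4k^2t\rangle^2$. By (2.12) and the integral form of the remainder, the derivatives of $\rho_N$ of order $m$ are therefore $O(|k|^{N-m-1}\langle k,y\rangle^{-n})$. The derivatives are taken in $(y,t)$ for $\ell_0$, and in $(k,y,t)$ for $R_{\pm,0}$.

The moments $\int k^{2j}\ell_0\,dk$ are Schwartz in $y$, by (S3). Since $N$ is arbitrary, $M$ is smooth in $t$ and Schwartz in $y$. Thus $\Phi$ is smooth, with polynomially bounded derivatives.

*Step 2: reconstruction.* Define $a,b$ for real $k$ by (2.9). Let $\Lambda$ be the Cauchy integral in (2.4) formed from $\ell=\ell_0(k',y+4k'^2t)$. As $\ell$ is even in $k'$, we have, in distributions,

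$$
D\Lambda=\frac4{\pi i}\,\partial_y\!\int(k'+k)\,\ell\,dk'=2ikM_y .
$$

Letting $k$ become real and integrating along characteristics gives $e^\Lambda=a$. The function $ke^\Lambda/(k+i)$ is outer with bounded continuous boundary values, so $A$ is continuous in $\overline{\mathbb C_+}$. The relation $A(0)=-B(0)$ is inherited from $t=0$.

Next, $R_\pm=\sigma_\pm R_{\pm,0}(k,y+4k^2t)$, where $\sigma_\pm=e^{-2i(1\pm\gamma)k\Phi}$. Insert (2.13), and expand $\sigma_\pm$ in powers of $k$ to order $N$.

The main terms have the form $k^{i+2j}\partial_y^jR_{\pm,0}$ times a smooth, polynomially bounded function of $(y,t)$. Their Fourier transforms are such functions times derivatives of $F_{\pm,0}$, so they lie in $\mathcal S_\pm$. The remainder is of class $C^{N-2}$, and its derivatives up to that order decrease rapidly in $(k,y)$. Since $N$ is arbitrary, $F_\pm\in\mathcal S_\pm$.

By (S4) and (2.6), we obtain a function $u$ that is smooth in $t$, Schwartz in $(x,y)$ and admissible at each time. It has datum $u_0$, and $\int u\,dx=M$ by (2.4).

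*Step 3: the equation.* By construction (2.8) holds, so the right side of (2.7) vanishes. The Volterra equations for $h_\pm=e^{\mp ikx}g_\pm$ show that these functions are analytic in $\mathbb C_+$ and $O(\langle k\rangle^{-1})$. Thus $h_\pm\in H^2$, and

$$
h_-/a=\bar h_++R_+e^{2ikx}h_+ .
$$

Lemma 1 gives $g_+=0$, and therefore $\mathcal E[u]=0$.

*Part (b).* Here $\ell_0=\frac12\log(1+|b_0|^2)=\frac12\log(1+|c_0|^2)$ is Schwartz. Define $a_0$ by (2.4). Then $R_{\pm,0}$ are Schwartz, and (S4) and (2.6) apply. ∎

## 3. Universal decay

From now on $u$ is a global solution, and

$$
E=\{y\in\mathbb R:\ u_0(\cdot,y)\not\equiv0\}.
$$

### 3.1. A bound independent of the amplitude

For real $k\ne0$ write $\varrho=f_-/f_+=|\varrho|e^{i\varphi}$. Multiply the first two identities of (2.3) by $\bar f_-$ and $\bar f_+$ respectively, and divide by $|f_+f_-|$. This gives

$$
|\varrho|=|a|e^{-i\arg G}+be^{-i\varphi},\qquad |\varrho|^{-1}=|a|e^{-i\arg G}-\bar be^{i\varphi}.
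$$

Consequently

$$
\begin{gathered}
|\varrho|+|\varrho|^{-1}=2|a|\cos\arg G,\qquad |\varrho|-|\varrho|^{-1}=2\operatorname{Re}(be^{-i\varphi}),\\
|a|\sin\arg G=\operatorname{Im}(be^{-i\varphi}).
\end{gathered}\tag{3.1}
$$

In particular $\operatorname{Re}G>0$ and $|\arg G|\le\arctan|b|$.

The function $G$ is bounded and analytic in $\mathbb C_+$, so $\operatorname{Re}G>0$ there too, and

$$
\log G(k)=\frac1\pi\int\frac{\arg G(k')}{k'-k}\,dk'.
$$

Comparing the terms in $k^{-2}$ as $k\to i\infty$ gives the trace formula of [7, 8]:

$$
u=\frac4\pi\int_0^\infty k\arg G\,dk.\tag{3.2}
$$

For $t>0$, the substitution $s=y+4k^2t$ and (2.9) turn this into

$$
4t\,u(x,y,t)=\frac2\pi\int_y^\infty\arg G\,ds,\qquad |\arg G|\le\arctan|b_0(k,s)|,\qquad k=\sqrt{\frac{s-y}{4t}}.\tag{3.3}
$$

**Theorem 1.** *For every $\gamma$, every global solution satisfies*

$$
\|u(t)\|_\infty\le\frac{|E|}{4|t|}.\tag{3.4}
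$$

*The constant $1/4$ cannot be lowered. Moreover, $\|u(t)\|_\infty\le C(u_0,\epsilon)|t|^{-1+\epsilon}$ for $0<\epsilon\le\frac12$, even if $|E|=\infty$.*

*Proof.* By symmetry, let $t>0$. The integrand in (3.3) is at most $\pi/2$ in modulus and vanishes for $s\notin E$. This proves (3.4). By (S2),

$$
\arctan|b_0(k,s)|\le\tfrac\pi2|b_0(k,s)|^{2\epsilon}\le Ct^\epsilon(s-y)^{-\epsilon}\langle s\rangle^{-2}.
$$

The last expression has integral $O(t^\epsilon)$ uniformly in $y$, which proves the second estimate.

For sharpness, take a smooth $\chi\ge0$ that is positive exactly on $(0,1)$. Take an odd $\phi\in C_c^\infty(\mathbb R\setminus\{0\})$ that is positive on $[\frac12,1]$. By Proposition 1, for each $N>0$ there is a global solution with

$$
b(k,y,1)=iN\phi(k)\chi(y+4k^2).
$$

Its initial coefficient satisfies $|b_0|=N|\phi(k)|\chi(y)$, so $E=(0,1)$.

At $t=1$ we have $R_+=R_-$, so $u$ is even in $x$. Hence $\varrho=1$ at $x=0$, and (3.1) gives $\arg G=\arctan(\operatorname{Im}b)$ there. By (3.3), $4u(0,-1,1)\to1$ as $N\to\infty$. ∎

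### 3.2. The exact long-time amplitude

Call an admissible datum *nonresonant* if $-\partial_x^2-u_0(\cdot,s)$ is not resonant for almost every $s\in E$.

This is a mild condition. It holds for $u_0=\vartheta v_0$ whenever $v_0$ is admissible and $0<\vartheta<1$. Indeed, a bounded real zero-energy solution $\psi$ satisfies

$$
\int\psi_x^2=\vartheta\int v_0\psi^2\le\vartheta\int\psi_x^2,
$$

where the inequality follows from admissibility by cutting off $\psi$. Thus $\psi$ is constant and the slice vanishes. In particular, every $u_0\le0$ is nonresonant.

**Theorem 2.** *Let $\gamma=0$, and let $u_0$ be admissible and nonresonant. Then for every $(x,y)$,*

$$
\lim_{t\to\pm\infty}4|t|\,u(x,y,t)=-\big|\{s\in E:\ \pm(s-y)>0\}\big|.\tag{3.5}
$$

*Consequently*

$$
\lim_{|t|\to\infty}4|t|\,\|u(t)\|_\infty=|E|.\tag{3.6}
$$

*These limits may be infinite.*

The proof rests on a stability estimate. It says that if $b$ is nearly negative imaginary for $k>0$, then the two Jost solutions nearly agree at the origin.

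**Lemma 2.** *Let $u\in\mathcal S(\mathbb R)$ be real with $H\ge0$. At $x=0$ put $Z=\frac12(\varrho+\varrho^{-1})-1$. With an absolute constant $C$, for every $\epsilon>0$,*

$$
\big|\{p>0:\ |Z(\sqrt p)|>\epsilon\}\big|\le\frac C\epsilon\int_0^\infty\big(|b|+\operatorname{Im}b\big)(\sqrt p)\,dp .
$$

*Proof.* By (S1) and (S3), $Z=(\varrho-1)^2/(2\varrho)$ is bounded and analytic in $\mathbb C_+$, and $Z(-\bar k)=\overline{Z(k)}$. Also $\varrho=1+id/k+O(k^{-2})$ with $d$ real, so $Z=-d^2/(2k^2)+O(k^{-3})$.

For $k>0$, (3.1) gives

$$
\operatorname{Im}Z=\operatorname{Re}(be^{-i\varphi})\sin\varphi=\tfrac12\big[\operatorname{Im}b-\operatorname{Im}(be^{-2i\varphi})\big]\le\tfrac12\big(|b|+\operatorname{Im}b\big).\tag{3.7}
$$

In particular $|\operatorname{Im}Z|\le|b|$ decreases rapidly. Cauchy's formula in the plane of $p=k^2$, cut along $[0,\infty)$, reads

$$
Z(k)=\frac1\pi\int_0^\infty\frac{\operatorname{Im}Z(\sqrt p)}{p-k^2}\,dp .
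$$

Letting $k\to i\infty$ gives $\int_0^\infty\operatorname{Im}Z\,dp=\pi d^2/2\ge0$. Together with (3.7), this yields

$$
\int_0^\infty|\operatorname{Im}Z|\,dp\le2\int_0^\infty(\operatorname{Im}Z)_+\,dp\le\int_0^\infty(|b|+\operatorname{Im}b)\,dp .
$$

Kolmogorov's weak type $(1,1)$ inequality for the Hilbert transform completes the proof. ∎

*Proof of Theorem 2.* By translation and symmetry, take $x=0$ and $t\to+\infty$. Regard all quantities as functions of $s\in(y,\infty)$, with $k$ as in (3.3). Since $\gamma=0$, we have $b=b_0(k,s)$. By (S2),

$$
b=-\frac{iB_0(0,s)}{2k}+b_1,\qquad |b_1|\le C\langle s\rangle^{-2},\tag{3.8}
$$

uniformly in $t$. Here $B_0(0,s)>0$ for almost every $s\in E$, and $b=b_1=0$ off $E$.

It follows that $0\le|b|+\operatorname{Im}b\le2|b_1|$. For almost every $s\in E$ we have $k\to0$ and $\operatorname{Im}b\to-\infty$, so

$$
|b|+\operatorname{Im}b=\frac{(\operatorname{Re}b)^2}{|b|-\operatorname{Im}b}\longrightarrow0.
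$$

By dominated convergence, $\int_y^\infty(|b|+\operatorname{Im}b)\,ds\to0$.

Both sides of Lemma 2 scale in the same way under $s=y+4tp$. Hence $Z\to0$ in measure on the whole half-line $(y,\infty)$, and so $\varrho\to1$ in measure there.

By (3.1) and (3.8),

$$
|a|\sin\arg G=-\frac{B_0(0,s)}{2k}\cos\varphi+\operatorname{Im}(b_1e^{-i\varphi}).\tag{3.9}
$$

On $E$, the ratio of $|a|$ to $B_0(0,s)/(2k)$ tends to one almost everywhere. Thus $\arg G\to-\frac\pi2\mathbf 1_E$ locally in measure.

Where $\cos\varphi\ge0$, (3.9) gives $(\arg G)_+\le\frac\pi2|b_1|$. The remaining set has measure tending to zero, and $|\arg G|\le\pi/2$ on it. Therefore $\int(\arg G)_+\,ds\to0$.

The negative part satisfies $(\arg G)_-\le\frac\pi2\mathbf 1_E$. By this bound and Fatou's lemma, its integral tends to $\frac\pi2|E\cap(y,\infty)|$. Now (3.3) proves (3.5). Taking $y$ arbitrarily negative and using (3.4) proves (3.6). ∎

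Thus, for $\gamma=0$, the datum $\vartheta u_0$ with $u_0\le0$ has the same limit (3.5) for every $\vartheta>0$. If $|E|=\infty$, (3.6) shows that the loss $|t|^\epsilon$ in Theorem 1 cannot be removed.

The effect is nonlinear. Fourier transformation in $x$ shows that the solution of $v_t+v_{xxy}=0$ with the same datum satisfies

$$
\lim_{t\to+\infty}\sqrt t\,v(x,y,t)=\frac1{2\pi}\int M_0(y+\xi^2)\,d\xi .
$$

By (2.4), $M_0<0$ on $E$. So for every nonzero admissible datum, the linear solution decays no faster than $t^{-1/2}$.

## 4. Scattering to free waves

### 4.1. The asymptotic profiles

For complex $V\in\mathcal S(\mathbb R)$, consider the defocusing Zakharov-Shabat system

$$
\Psi_X=i\begin{pmatrix}s&V\\-\bar V&-s\end{pmatrix}\Psi .
$$

Let $\Psi_+\sim(e^{isX},0)$ as $X\to+\infty$ and $\Psi_-\sim(0,e^{-isX})$ as $X\to-\infty$. Define $\alpha,\beta$ by

$$
\Psi_-=\alpha\Psi_+^*+\beta\Psi_+,\qquad (\Psi_1,\Psi_2)^*=(\bar\Psi_2,\bar\Psi_1).
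$$

We use the following facts [13, 14].

- The map $V\mapsto r=\beta/\alpha$ is a homeomorphism of $\mathcal S$ onto $\{r\in\mathcal S:\|r\|_\infty<1\}$.
- One has $|\alpha|^2=1+|\beta|^2$, and $\log\alpha$ is the Cauchy integral of $\log|\alpha|$, as in (2.4).
- One has $\int|V|^2dX=\frac2\pi\int\log|\alpha|\,ds$.
- The vectors $\mu=e^{-isX}\Psi_+$ and $\nu=e^{isX}\Psi_-/\alpha$ are bounded and analytic for $s\in\mathbb C_+$. They satisfy $\mu_1\nu_2-\mu_2\nu_1=1$ and

$$
\mu_1,\ \nu_2=1+O(s^{-1}),\qquad \mu_2=-\frac{\bar V}{2s}+O(s^{-2}),\qquad \nu_1=-\frac V{2s}+O(s^{-2}).\tag{4.1}
$$

Since $|\beta|$ determines $\alpha$, the map $\mathcal N_\gamma V=\beta e^{i\gamma\arg\alpha}$ is a homeomorphism of $\mathcal S$ onto itself. For $k>0$ define

$$
V_\pm(\cdot,k)=\mathcal N_{\pm\gamma}^{-1}\big[c_0(k,\cdot)\big].\tag{4.2}
$$

Thus the transverse coordinate of the datum serves as the spectral variable of a second scattering problem.

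Let $\mathcal H=L^2(\mathbb R\times\mathbb R_+;k^2\,dX\,dk)$, and write $\hat v(\xi,\eta)=\iint e^{-i(x\xi+y\eta)}v\,dx\,dy$. For $V\in\mathcal H$, let $\mathcal FV$ be the real function with

$$
\widehat{\mathcal FV}(2k,-2X)=2\pi kV(X,k),\qquad k>0.
$$

Then $\mathcal F$ maps $\mathcal H$ onto real $L^2(\mathbb R^2)$, and $\|\mathcal FV\|_2^2=8\|V\|_{\mathcal H}^2$. By (2.4), (2.9) and the third fact above,

$$
\|u(t)\|_2^2=\frac{16}\pi\int_0^\infty\!\!\int k^2\ell_0(k,s)\,ds\,dk=8\|V_\pm\|_{\mathcal H}^2.\tag{4.3}
$$

**Theorem 3.** *Let $u$ be a global solution, with any $\gamma$, and put $u_\pm=\mathcal FV_\pm$.*

*(a) For every $k>0$ and $X\in\mathbb R$, as $t\to\pm\infty$,*

$$
2|t|\,u(8ktX,-4k^2t,t)-\operatorname{Re}\big[V_\pm(X,k)e^{16ik^2tX}\big]\longrightarrow0.\tag{4.4}
$$

*(b) As $t\to\pm\infty$, $\;\|u(t)-e^{-t\partial_x^2\partial_y}u_\pm\|_2\to0$.*

*(c) The maps $u_0\mapsto u_\pm$ are injective, preserve the $L^2$ norm, and have dense range in real $L^2(\mathbb R^2)$.*

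*(d) If $\gamma=0$, then $u_+=u_-$. If $\gamma\ne0$, then $u_+\neq u_-$ for every nonzero solution.*

It suffices to prove (a) and (b) for $t\to+\infty$. Indeed, replacing $V(X)$ by $V(-X)$ replaces $(\alpha(s),\beta(s))$ by $(\overline{\alpha(-s)},\beta(-s))$. Hence the outgoing profile of the solution $u(x,-y,-t)$ is $V_-(-X,k)$.

### 4.2. Asymptotics along rays

Fix $k_0>0$ and $X$. Let $V=V_+(\cdot,k_0)$, with data $\alpha,\beta,r$. Put

$$
\tau=8k_0t,\qquad x=\tau X,\qquad y=-4k_0^2t,\qquad k=k_0+s/\tau .
$$

Then $y+4k^2t=s(k+k_0)/(2k_0)$. This tends to $s$ as $t\to\infty$, and has modulus at least $|s|/2$ whenever $k>0$. So (S2) gives, for all $n$,

$$
k|b(k,y,t)|\le C_n\langle s\rangle^{-n},\qquad k>0.\tag{4.5}
$$

*Step 1: convergence of the data.* As a function of $s$, the quantity $\ell\mathbf 1_{k>0}$ converges to $\ell_0(k_0,s)=\log|\alpha(s)|$ in $C^1_{\rm loc}$.

It also converges in $L^1(ds)$. For $k\ge k_0/2$, use $\ell\le|b|$ and (4.5). For $0<k<k_0/2$ we have $|s|\ge k_0\tau/2$, so $\ell\le|b|^{1/2}\le Ck^{-1/2}\tau^{-2}$, and this part has integral $O(\tau^{-1})$.

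In the Cauchy integral (2.4), the half-line $k'<0$ contributes $O(\tau^{-1})$ for bounded $s$. Therefore $\log a\to\log\alpha$ locally uniformly in $s$. By (2.10) and (4.2), also $b\to\beta$ and $R_+\to r$ locally uniformly.

*Step 2: a uniform bound.* Put $N_\pm=m_\pm/a$. The first identity in (3.1) says that $|N_+|^2+|N_-|^2=2\operatorname{Re}G$. Hence

$$
|N_+-1|^2+|N_--1|^2=2\operatorname{Re}(G-N_+-N_-+1).
$$

The function in parentheses is bounded and analytic in $\mathbb C_+$. By (S1), it equals $-iM/(2k)+O(k^{-2})$ at infinity. Contour integration gives

$$
\int\big(|N_+-1|^2+|N_--1|^2\big)\,dk=-\pi M=2\int\ell\,dk .
$$

By Step 1, $N_\pm-1$ are therefore bounded in $H^2$ as functions of $s$.

*Step 3: the weak limit.* Take any sequence $t\to\infty$. Pass to a subsequence along which $e^{2ik_0x}\to\omega$ and $N_\pm-1$ converge weakly in $H^2$. Write the limits of $N_+$ and $N_-$ as $m/\alpha$ and $n$. Then $m-1$ and $n-1$ belong to $H^2$.

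By (2.3), $N_-=\bar m_++R_+e^{2ikx}m_+$, where $m_+=aN_+$. Step 1 lets us pass to the limit:

$$
n=\bar m+\omega re^{2isX}m.\tag{4.6}
$$

By Lemma 1, this problem has at most one solution. The relation $\nu=\mu^*+re^{2isX}\mu$ shows that the solution is

$$
m=\mu_1+\bar\omega\mu_2,\qquad n=\nu_2+\omega\nu_1.\tag{4.7}
$$

*Step 4: strong convergence.* The functions $e_+=\alpha N_+-m$ and $e_-=N_--n$ tend weakly to zero in $H^2$. They satisfy

$$
e_-=\bar e_++\omega re^{2isX}e_++o(1)\quad\text{in }L^2_{\rm loc}.
$$

For $0\le\phi\in C_c^\infty(\mathbb R)$, it follows that

$$
(1-\|r\|_\infty)\int\phi|e_+|^2ds\le\operatorname{Re}\int\phi\,e_+e_-\,ds+o(1).
$$

The right side tends to zero, because the Hankel form with symbol $\phi$ is Hilbert-Schmidt. Thus $m_+\to m$ and $N_-\to n$ in $L^2_{\rm loc}$, and $G=m_+N_-\to mn$ in $L^1_{\rm loc}$.

*Step 5: recovery of $u$.* On the real axis $|\mu_1|^2-|\mu_2|^2=1$, so $m\ne0$. By (4.6), $\operatorname{Re}(mn)>0$ and $|\arg(mn)|\le\arcsin|r|$. In particular, $\arg G\to\arg(mn)$ locally in measure.

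Since $k|\arg G|\le k|b|$, the bound (4.5) permits dominated convergence in (3.2):

$$
2t\,u=\frac1{\pi k_0}\int_{k>0}k\arg G\,ds\longrightarrow\frac1\pi\int\arg(mn)\,ds .
$$

By (4.1) and (4.7), $mn=1-\operatorname{Re}(\omega V(X))/s+O(s^{-2})$. As in the derivation of (3.2), $\log(mn)$ is the Cauchy integral of its argument. Comparing the terms in $s^{-1}$ gives

$$
\frac1\pi\int\arg(mn)\,ds=\operatorname{Re}(\omega V(X)).
$$

So every sequence has a subsequence along which (4.4) holds. This proves (a). ∎

### 4.3. Convergence in $L^2$ and the scattering operator

For $t>0$ and $V\in\mathcal H$, define $J_tV$ to be zero for $y\ge0$, and set

$$
(J_tV)(8ktX,-4k^2t)=\frac1{2t}\operatorname{Re}\big[V(X,k)e^{16ik^2tX}\big].
$$

The Jacobian is $dx\,dy=64k^2t^2\,dX\,dk$. Hence $\|J_tV\|_2\le4\|V\|_{\mathcal H}$, and the Riemann-Lebesgue lemma gives $\|J_tV\|_2^2\to8\|V\|_{\mathcal H}^2$.

**Lemma 3.** *Suppose that real functions $v(t)$ satisfy (4.4) with profile $V\in\mathcal H$ as $t\to+\infty$, and that $\|v(t)\|_2^2=8\|V\|_{\mathcal H}^2$. Then $\|v(t)-J_tV\|_2\to0$.*

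*Proof.* Let $d_t(X,k)$ be the difference in (4.4). It is bounded in $\mathcal H$ and tends to zero pointwise, so $|d_t|\to0$ weakly. Therefore

$$
|\langle v-J_tV,J_tV\rangle|\le16\iint k^2|d_t||V|\,dX\,dk\to0.
$$

The claim follows from $\|v-J_tV\|^2=\|v\|^2-\|J_tV\|^2-2\langle v-J_tV,J_tV\rangle$. ∎

*Proof of (b).* By (a), (4.3) and Lemma 3, we have $\|u(t)-J_tV_+\|_2\to0$.

Now let $V\in C_c^\infty(\mathbb R\times\mathbb R_+)$ and $v(t)=e^{-t\partial_x^2\partial_y}\mathcal FV$. At the point $(8ktX,-4k^2t)$, the Fourier integral for $v$ has phase

$$
t(8kX\xi-4k^2\eta+\xi^2\eta).
$$

Its critical points are $\pm(2k,-2X)$, with values $\pm16k^2tX$. At each of them the Hessian has determinant $-16k^2t^2$ and signature zero. Stationary phase gives (4.4) for $v$, so Lemma 3 gives $\|v(t)-J_tV\|_2\to0$.

By density and the uniform bound on $J_t$, this extends to all $V\in\mathcal H$. Taking $V=V_+$ proves (b).

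*Proof of (c).* The norm identity is (4.3). The state $u_\pm$ determines $V_\pm$, hence $c_0$, and hence $u_0$.

For the range, take $V\in C_c^\infty(\mathbb R\times\mathbb R_+)$. Set $c_0(k,\cdot)=\mathcal N_{\pm\gamma}V(\cdot,k)$ for $k>0$, and extend by conjugation. This function is Schwartz in $(k,y)$ and vanishes near $k=0$. By Proposition 1(b), $\mathcal FV$ lies in the range, and such functions are dense.

*Proof of (d).* For $\gamma=0$ the claim is immediate from (4.2).

Let $\gamma\ne0$ and $u_0\neq0$, and suppose that $u_+=u_-$. By continuity, $V_+(\cdot,k)=V_-(\cdot,k)$ for all $k>0$. Thus $\beta\,(e^{2i\gamma\arg\alpha}-1)=0$ for each $k$.

Let $k$ approach the supremum, finite or infinite, of the nonempty set $\{k>0:c_0(k,\cdot)\not\equiv0\}$ from within that set. Then $\log|\alpha|\to0$ in $\mathcal S$, so $\arg\alpha\to0$ uniformly. We may therefore choose $k$ with $\beta\not\equiv0$ and $|\gamma\arg\alpha|<\pi$.

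For this $k$, $\arg\alpha$ vanishes wherever $\log|\alpha|\ne0$. So $(\log\alpha)^2\in H^2$ is real on the real axis, and must vanish. Then $\alpha\equiv1$ and $\beta\equiv0$, a contradiction. ∎

### 4.4. The (3+1)-dimensional equation

We now return to the original variables of (1.1).

**Corollary 1.** *Let $(\lambda_1,\lambda_2)\ne(0,0)$, and let $u_0\in\mathcal S(\mathbb R^3)$ be real. Eq. (1.1) has a global Schwartz solution if and only if $-\partial_x^2-u_0(\cdot,y,z)\ge0$ for all $(y,z)$. This solution is unique and has the following properties.*

1. *With $W$ as in (1.2), $\|u(t)\|_\infty\le W/|t|$. Also $\|u(t)\|_\infty=O(|t|^{-1+\epsilon})$ for every $\epsilon>0$.*
2. *If $\gamma=0$ and $u_0$ is nonresonant on every plane $z'=\mathrm{const}$ of (2.1), then $|t|\,\|u(t)\|_\infty\to W$ as $|t|\to\infty$. This includes every $u_0\le0$.*
3. *As $t\to\pm\infty$, $u$ approaches in $L^2(\mathbb R^3)$ a solution of the linearization of (1.1) at zero. For $u_0\ne0$, these two linear solutions coincide if and only if $\gamma=0$.*

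*Proof.* All estimates in Proposition 1 and Theorem 1 hold with $z'$ as an additional rapidly decaying parameter. Since $t=4t'$ and $W$ is the supremum of $|E|$ over $z'$, this gives existence, uniqueness and (1).

For (2), apply Theorem 2 on each plane to get the lower bound, and use (1) for the upper bound.

For (3), apply Theorem 3 on each plane. The $L^2(\mathbb R^2)$ norm of the error is at most twice that of the datum on that plane, so dominated convergence in $z'$ applies. If $\gamma\neq0$, the two states differ on every plane where $u_0\not\equiv0$, and these planes form a nonempty open set. ∎

## 5. Conclusion

The Lax pair of the KdV-CBS equation determines the long-time behavior of every global Schwartz solution. Each one decays and becomes a free wave in $L^2$, so this class contains no nonzero solitary waves or breathers. Its height is bounded by $W/|t|$ whatever the initial amplitude. For the skew-symmetric antiderivative and nonresonant data, that bound is the exact asymptotic height. The scattering operator acts at each longitudinal frequency as $\mathcal N_\gamma^{-1}\mathcal N_{-\gamma}$.

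Two questions remain open. We have proved the exact limit (3.6) only for $\gamma=0$ and nonresonant data, although the sharp bound and scattering hold for all $\gamma$. Our proof of scattering also gives no rate of convergence.
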